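\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\sd}{\mathsf d}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sharp Cut Metric Bounds for Spectral Distributions of Wigner-type Matrices}
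\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{graphon; cut metric; Wigner-type matrix; Wasserstein distance; Lindeberg's condition}

\begin{abstract}
Zhu determined the limiting spectral distribution of Wigner-type matrices whose variance profiles are uniformly bounded and converge as graphons. We replace this limit theorem by an inequality that holds for every Hermitian matrix with independent centered entries of finite variance. For $p<2$, the expected $p$-Wasserstein distance between the empirical spectral distribution and the spectral measure of any integrable graphon is at most $C_p(\delta_\Box+\eps^2+\cL(\eps))^{1/2}$, where $\delta_\Box$ is the cut distance from the profile to the graphon and $\cL(\eps)$ is the Lindeberg sum. The constant depends only on $p$. The exponent $1/2$ is optimal, and the inequality is false for $p=2$. We also show that when the profiles converge in the cut metric, Lindeberg's condition is necessary and sufficient for convergence to the measure of the limiting graphon. Applications are given to generalized Wigner matrices, sparse random graphs and Gram matrices.
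\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wigner-type Matrices}
Let $M_n$ be an $n\times n$ Hermitian matrix whose entries are centered and independent up to symmetry, with variances $\sigma_{ij}^2$. When the entries are small, its empirical spectral distribution (ESD) is governed by a quadratic vector equation that involves only the variances. Girko \cite[Theorem 1.1]{Girko01} proved this under Lindeberg's condition when the row sums $\sum_j\sigma_{ij}^2$ are uniformly bounded. Converse statements also go back to him: see \cite[Theorem 9.4.1]{Girko90} for equal variances, and \cite[Chapter 2]{Girko01}. G\"otze, Naumov and Tikhomirov \cite{GNT} and Chin \cite{Chin} studied which profiles lead to the semicircle law.

The quantitative results that we know of depend on the shape or the size of the profile. The local law of Ajanki, Erd\H os and Kr\"uger \cite{AEK2} reaches much finer scales than we do, but it needs variances $O(1/n)$, a primitivity condition and a bounded solution of the equation. The comparison theorems of \cite{BBvH,BvH} apply to arbitrary profiles and to many dependent models. For entries bounded by $\eps$ and row sums bounded by $\sigma^2$, they control the expected resolvent at height $\eta$ with errors of order $\eps^2\sigma^2\eta^{-5}$ and $\eps\sigma^2\eta^{-4}$.

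\subsection{Graphons and Spectral Measures}
Zhu \cite{Zhu} viewed the matrix $(n\sigma_{ij}^2)$ as a graphon $W_n$. Assuming Lindeberg's condition and $\sup_n\|W_n\|_\infty<\infty$, he showed that the ESD converges whenever all tree densities of $W_n$ do. If $W_n\to W$ in the cut metric, the limit is a measure $\mu_W$ given by the quadratic vector equation of $W$ \cite[Theorems 3.2 and 3.4]{Zhu}. A non-Hermitian analogue of the tree criterion appears in \cite{HS}.

The closest later work is by Augeri \cite{Augeri}. She defined $\mu_W$ for all integrable $W\ge0$, proved a Hoffman--Wielandt inequality for these measures, and showed that $W\mapsto\mu_W$ is continuous in the cut metric. Her proof truncates the degrees and counts trees, and gives uniform continuity when the degrees are uniformly bounded. Mai \cite{Mai} proved H\"older bounds for the L\'evy distance in terms of the norm of the covariance map. For graphons, this is the much stronger operator norm on $L^\infty$.

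\subsection{Contributions of this Paper}
Our main result, Theorem \ref{main}, implies that for every profile, every integrable graphon $W$ and every $\eps>0$,
\[
\E\,\cW_1(\mu_{M_n},\mu_W)\le C\big(\delta_\Box(W_n,W)+\eps^2+\cL_n(\eps)\big)^{1/2}.
\]
Here $\cW_1$ is the Wasserstein distance, $\cL_n$ is the Lindeberg sum and $C$ is an absolute constant. The inequality combines two estimates, which appear to be new even for bounded profiles.
\begin{enumerate}
\item The map $W\mapsto\mu_W$ is $\frac12$-H\"older from the cut metric to $\cW_p$, uniformly over all integrable graphons, if and only if $p<2$ (Theorem \ref{cut}).
\item If the entries are bounded by $\eps$, then the ESD is within $C\eps$ of $\mu_{W_n}$ in expected $\cW_1$ distance. The error involves neither the dimension nor the row sums.
\end{enumerate}

It follows that Lindeberg's condition alone makes $\mu_{W_n}$ a deterministic equivalent of the ESD, and that Zhu's tree criterion extends to unbounded profiles (Theorem \ref{limit}). Theorem \ref{converse} shows that Lindeberg's condition cannot be weakened. When the row sums are tight, the qualitative sufficiency statements can also be assembled from \cite{Girko01} and \cite{Augeri} by deleting heavy rows. That route gives no uniform rate and does not reach general profiles.

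Section \ref{pre} collects preliminary facts. Section \ref{results} states and proves the main results, apart from the counterexamples, which are in Section \ref{sharp}. Sections \ref{gen}--\ref{gram} contain applications.

\section{Preliminary}\label{pre}

The letters $C,c$ denote positive absolute constants that may change from line to line. We write $z=E+\ii\eta$ with $\eta>0$.

\subsection{Distances between Measures}
For a probability measure $\mu$ on $\R$, let $F_\mu$ be its distribution function, $Q_\mu$ its quantile function, and $s_\mu(z)=\int(z-x)^{-1}d\mu(x)$ its Stieltjes transform. The Wasserstein distances are $\cW_p(\mu,\nu)=\|Q_\mu-Q_\nu\|_{L^p(0,1)}$. Recall that $\cW_1(\mu,\nu)=\|F_\mu-F_\nu\|_1$, and that the L\'evy distance $L$ satisfies $L^2\le\cW_1$. Put
\[
\cN_\lambda(\mu,\nu):=\big|\{u\in(0,1):|Q_\mu(u)-Q_\nu(u)|>\lambda\}\big|.
\]
When $\mu$ is an ESD, this measures the proportion of eigenvalues lying farther than $\lambda$ from the positions predicted by $\nu$. Bounds on $\cN_\lambda$ give bounds on $\cW_p^p=\int_0^\infty p\lambda^{p-1}\cN_\lambda\,d\lambda$ through
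\begin{equation}\label{layer}
\int_0^\infty p\lambda^{p-1}\min(1,A\lambda^{-2})\,d\lambda=\frac{2}{2-p}A^{p/2},\qquad 1\le p<2.
\end{equation}

Let $\mu,\nu$ have finite first moments, let $H=F_\mu-F_\nu$, and let $P_\eta(x)=\frac{\eta}{\pi(x^2+\eta^2)}$. The function $\Lambda(z)=\int H(x)(z-x)^{-1}dx$ tends to $0$ as $\eta\to\infty$ and satisfies
\begin{equation}\label{Lambda}
\Lambda'=s_\mu-s_\nu,\qquad \Im\Lambda(E+\ii\eta)=-\pi(P_\eta*H)(E).
\end{equation}
Our estimates will be made in terms of
\[
\sd(\mu,\nu):=\sup_{\eta>0}\ \eta\,\|P_\eta*H\|_1 .
\]

\begin{lemma}\label{smooth}
Let $\phi_\eta(x)=\eta^{-1}(1-|x|/\eta)_+$. For every $\eta>0$:
\begin{enumerate}
\item $\|H\|_1\le2\eta+3\|P_\eta*H\|_1$;
\item $\|\phi_\eta*H\|_1\le9\,\sd(\mu,\nu)/\eta$;
\item $\cN_{4\eta}(\mu,\nu)\le\|\phi_\eta*H\|_1/(2\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $k=2P_\eta-P_{2\eta}$ is a probability density with $\int|x|k=\frac{2\log4}{\pi}\eta\le\eta$. Hence $\cW_1(\mu,\nu)\le2\eta+\|k*H\|_1$. Now use $P_{2\eta}=P_\eta*P_\eta$.

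(2) Put $u(t)=P_t*\phi_\eta*H$ and $\sd=\sd(\mu,\nu)$. Then $\|u(\eta)\|_1\le\sd/\eta$. The semigroup property and the bound $|\partial_tP_t|\le P_t/t$ give $\|u'(\eta)\|_1\le\frac2\eta\|P_{\eta/2}*H\|_1\le4\sd/\eta^2$. By harmonicity $u''(t)=-\phi_\eta''*P_t*H$, where $\phi_\eta''$ is a measure of total variation $4/\eta^2$. So $\|u''(t)\|_1\le4\sd/(t\eta^2)$. By Taylor's formula at $t=\eta$,
\[
\|u(0+)\|_1\le\|u(\eta)\|_1+\eta\|u'(\eta)\|_1+\int_0^\eta t\|u''(t)\|_1\,dt\le9\sd/\eta .
\]

(3) Convolution with $\phi_\eta$ moves each quantile by at most $\eta$. Apply Markov's inequality to $|Q_{\mu*\phi_\eta}-Q_{\nu*\phi_\eta}|$, whose integral is $\|\phi_\eta*H\|_1$.
\end{proof}

\subsection{Random Matrix Theory}
Let $\mu_M$ denote the ESD of an $n\times n$ Hermitian matrix $M=(m_{ij})$. The rank inequality and the Hoffman--Wielandt inequality \cite[Appendix A]{BS} state that
\begin{equation}\label{HW}
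\|F_{\mu_M}-F_{\mu_{M'}}\|_\infty\le\tfrac1n\rank(M-M'),\qquad
\cW_2(\mu_M,\mu_{M'})^2\le\tfrac1n\|M-M'\|_{\HS}^2 .
\end{equation}

Let $G=(z-M)^{-1}$. Fix $i$, let $R$ be the resolvent of $M$ with row and column $i$ removed, and let $x=(m_{ji})_{j\ne i}$. With the convention $R_{ii}=0$,
\begin{equation}\label{schur}
\frac1{G_{ii}}=z-m_{ii}-x^*Rx,\qquad \sum_j|G_{jj}-R_{jj}|\le\frac1\eta .
\end{equation}
The first relation is Schur's formula. The second follows from $G_{jj}-R_{jj}=G_{ji}G_{ij}/G_{ii}$ and $\sum_j|G_{ij}|^2=\sum_j|G_{ji}|^2=|\Im G_{ii}|/\eta$.

If the entries of $M_n$ are independent up to symmetry, then
\begin{equation}\label{conc}
\|F_{\mu_{M_n}}-F_{\E\mu_{M_n}}\|_\infty\to0\quad\text{almost surely}.
\end{equation}
Indeed, by the rank inequality and McDiarmid's inequality applied to the half-rows, the mass of any half-line deviates from its mean by $t$ with probability at most $2e^{-nt^2/2}$. It suffices to use this at finitely many quantiles of $\E\mu_{M_n}$.

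If the entries are also centered and bounded by $\eps$, there is an absolute constant $C_1\ge2$ such that
\begin{equation}\label{norm}
\mathbb P(\|M_n\|\ge y)\le Ce^{-cy^2/\eps^2}\qquad\text{for }y\ge C_1\eps\sqrt n .
\end{equation}
This is \cite[Theorem 4.4.5]{V}, applied to the real and imaginary parts of the two triangular halves.

Finally, let $Z$ be a real function of independent variables $x_e$. A superscript $(e)$ will mean that $x_e$ has been replaced by an independent copy. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} reads
\[
\Var Z\le\frac12\sum_e\E(Z-Z^{(e)})^2=\sum_e\E(Z-Z^{(e)})_+^2 .
\]

\subsection{Graphon Theory}
In this paper a \emph{graphon} is a symmetric integrable function $W:[0,1]^2\to[0,\infty)$. We write $(Wf)(x)=\int W(x,y)f(y)dy$, and we call $d_W=W\one$ the degree function. The cut norm of a kernel $D$ is $\|D\|_\Box=\sup_{S,S'}|\int_{S\times S'}D|$. The cut metric $\delta_\Box(U,W)$ is the infimum of $\|U-W'\|_\Box$ over all relabelings $W'$ of $W$ by measure-preserving bijections. For a tree $T$, let $t(T,W)=\int\prod_{uv\in E(T)}W(x_u,x_v)\prod_vdx_v$. Let $\mathcal T_k$ be the set of rooted planar trees with $k$ edges.

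The \emph{quadratic vector equation} of $W$ is
\begin{equation}\label{QVE}
\frac1{a(z,x)}=z-\int_0^1W(x,y)a(z,y)\,dy,\qquad \Im a(z,x)<0,
\end{equation}
to be solved for almost every $x$ by a bounded measurable function $a(z,\cdot)$.

A \emph{step graphon} is one that is constant on the products of the cells of a finite partition into intervals. For step graphons we use the following facts from \cite[Theorem 2.1]{AEK1} and \cite[Theorem 3.4]{Zhu}. Equation \eqref{QVE} has a solution $a(z,x)=s_{\mu_x}(z)$, where the probability measures $\mu_x$ depend only on the cell of $x$ and are supported in $[-2\|d_W\|_\infty^{1/2},2\|d_W\|_\infty^{1/2}]$. The measure $\mu_W=\int_0^1\mu_x\,dx$ is symmetric, and
\begin{equation}\label{moments}
\int x^{2k}d\mu_W=\sum_{T\in\mathcal T_k}t(T,W).
\end{equation}

The next lemma is a stability estimate that does not depend on the size of the kernels. As in \cite{AEK1}, the imaginary part of the equation supplies the right weight.

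\begin{lemma}\label{stab}
Let $U,W$ be graphons, and let $a,b$ be bounded functions with negative imaginary parts. Suppose that $1/a=z-Wa$ and $1/b=z+r-Ub$, where $\|r\|_\infty\le\eta/2$. Then
\[
\|a-b\|_1\le\frac{\|r\|_\infty}{\eta}\int_0^1(|\Im a|+|\Im b|)+\frac8{\eta^3}\|U-W\|_1 .
\]
\end{lemma}

\begin{proof}
Put $\alpha=|\Im a|$, $\beta=|\Im b|$, $h=\sqrt{\alpha\beta}$, $u=|a-b|$ and $V=\min(U,W)$. Taking imaginary parts gives $\alpha/|a|^2\ge\eta/2+V\alpha$ and $\beta/|b|^2\ge\eta/2+V\beta$. In particular $|a|,|b|,h\le2/\eta$. By the Cauchy--Schwarz inequality and by subtracting the two equations, respectively,
\[
\frac h{|ab|}\ge\frac\eta2+Vh,\qquad \frac u{|ab|}\le|r|+Vu+\frac2\eta\,|U-W|\one .
\]
Therefore $u(\eta/2+Vh)\le h|r|+hVu+4\eta^{-2}|U-W|\one$. Integrate over $[0,1]$. The finite terms $\int uVh$ and $\int hVu$ cancel by symmetry, and $2h\le\alpha+\beta$.
\end{proof}

Consequently \eqref{QVE} has at most one solution for any graphon $W$. For existence, take any step graphons $W^k\to W$ in $L^1$. Their solutions are bounded by $1/\eta$ and are Cauchy in $L^1$ by Lemma \ref{stab}, and the limit solves \eqref{QVE}. The second moments $\|W^k\|_1$ of the measures $\mu_{W^k}$ are bounded. So these measures converge in $\cW_1$ to a symmetric probability measure $\mu_W$ with
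\[
s_{\mu_W}(z)=\int_0^1a(z,x)\,dx .
\]
By Lemma \ref{stab}, this is the measure obtained in \cite{Augeri} by truncation. By uniqueness, it does not change when $W$ is relabeled, and $\mu_{tW}$ is the dilation of $\mu_W$ by $\sqrt t$.

\section{Main Results for General Wigner-type Matrices}\label{results}

\subsection{Set-up and Main Results}
Let $A_n=(a_{ij})$ be an $n\times n$ Hermitian matrix with $(a_{ij})_{i\le j}$ independent. Our only standing assumption is
\[
\E a_{ij}=0,\qquad s_{ij}:=\E|a_{ij}|^2<\infty .
\]
Let $W_n$ be the graphon equal to $s_{ij}$ on $(\frac{i-1}n,\frac in]\times(\frac{j-1}n,\frac jn]$. Set $M_n=(m_{ij})=A_n/\sqrt n$ and
\[
\sigma_{ij}^2=\frac{s_{ij}}n,\qquad d_i=\sum_j\sigma_{ij}^2,\qquad
\cL_n(\eps)=\frac1n\sum_{i,j}\E\big[|m_{ij}|^2\one(|m_{ij}|>\eps)\big].
\]
\emph{Lindeberg's condition} says that $\cL_n(\eps)\to0$ for every $\eps>0$.

\begin{theorem}\label{main}
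Let $n\ge1$, let $W$ be any graphon, let $\eps>0$, and put
\[
\Theta=\delta_\Box(W_n,W)+\eps^2+\cL_n(\eps).
\]
Then for all $\lambda>0$ and $1\le p<2$,
\[
\E\,\cN_\lambda(\mu_{M_n},\mu_W)\le\frac{C\Theta}{\lambda^2},\qquad
\E\,\cW_p(\mu_{M_n},\mu_W)^p\le\frac{C}{2-p}\,\Theta^{p/2}.
\]
\end{theorem}

The deterministic half of this estimate is of separate interest, and it identifies the exact range of $p$.

\begin{theorem}\label{cut}
The following hold.
\begin{enumerate}
\item For all graphons $U,W$, all $\lambda>0$ and $1\le p<2$,
\[
\cN_\lambda(\mu_U,\mu_W)\le\frac{288\,\delta_\Box(U,W)}{\lambda^2},\qquad
\cW_p(\mu_U,\mu_W)\le17\Big(\frac2{2-p}\Big)^{1/p}\delta_\Box(U,W)^{1/2}.
\]
\item The ratio $\cW_2(\mu_U,\mu_W)^2/\|U-W\|_\Box$ is unbounded, even over step graphons with values in $[0,1]$.
\end{enumerate}
\end{theorem}

We turn to limit theorems. Let $M_n^K$ be obtained from $M_n$ by setting to zero the rows and columns with $d_i>K$, and let $W_n^K$ be the corresponding graphon.

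\begin{theorem}\label{limit}
Assume Lindeberg's condition.
\begin{enumerate}
\item We have $\E\,\cW_1(\mu_{M_n},\mu_{W_n})\to0$, and $L(\mu_{M_n},\mu_{W_n})\to0$ almost surely. In particular, the ESD converges almost surely if and only if $\mu_{W_n}$ converges.
\item Suppose that $\sum_{T\in\mathcal T_k}t(T,W_n)\to\int x^{2k}d\mu$ for all $k$, where $\mu$ is symmetric and determined by its moments. Then $\mu_{M_n}\to\mu$ almost surely.
\item Suppose that $\lim_{K\to\infty}\limsup_n\frac1n\#\{i:d_i>K\}=0$, and that $t(T,W_n^K)$ converges for every tree $T$ and every $K$ in an unbounded set. Then $\mu_{M_n}\to\lim_K\mu^K$ almost surely, where $\mu^K$ is the symmetric measure with even moments $\sum_{T\in\mathcal T_k}\lim_nt(T,W_n^K)$.
\end{enumerate}
\end{theorem}

Each of (2) and (3) contains \cite[Theorem 3.2(1)]{Zhu}. For unbounded profiles, convergence of all tree densities is not enough by itself; see Example \ref{indet}.

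\begin{theorem}\label{converse}
The following hold.
\begin{enumerate}
\item Suppose that $\delta_\Box(W_n,W)\to0$ for some graphon $W$. Then $\mu_{M_n}\to\mu_W$ almost surely if and only if Lindeberg's condition holds.
\item More generally, suppose that
\begin{equation}\label{feller}
\lim_{K\to\infty}\limsup_{n\to\infty}\frac1n\sum_id_i\one(d_i>K)=0,\qquad
\frac1n\sum_{i,j}\sigma_{ij}^2\one(\sigma_{ij}>\eps)\to0\ \text{ for all }\eps>0 .
\end{equation}
Then $L(\mu_{M_n},\mu_{W_n})\to0$ almost surely if and only if Lindeberg's condition holds.
\end{enumerate}
\end{theorem}

Here are the ideas of the proofs. For Theorem \ref{cut}, we differentiate \eqref{QVE} along the segment from $U$ to $W$. This yields an equation of Burgers type, as in \cite{Mai}. After integration in $E$, the kernel $W-U$ is paired with a Gram matrix, and Grothendieck's inequality bounds this pairing by the cut norm; see \cite{AN} for this connection. For Theorem \ref{main}, we show that the vector $(\E G_{ii})$ solves \eqref{QVE} exactly once $z$ is shifted by $O(\eps^2/\eta)$ in each coordinate, however large the degrees are. Theorem \ref{converse} rests on the fact that, for given variances, large entries lower the expected log-determinant.

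\subsection{Proof of Theorem \ref{cut}(1)}
By Lemma \ref{smooth}(2),(3) with $\eta=\lambda/4$, and by \eqref{layer}, it suffices to show that
\begin{equation}\label{dcut}
\sd(\mu_U,\mu_W)\le4\|U-W\|_\Box ,
\end{equation}
since we may then take the infimum over relabelings. By $L^1$ approximation we may assume that $U,W$ are step graphons with common cells $I_1,\dots,I_q$. All functions below are constant on these cells. We write $\langle f,g\rangle=\int_0^1fg$, without conjugation.

Let $D=W-U$ and $V_t=U+tD$ for $t\in[0,1]$, and let $a=a_t(z,\cdot)$ solve \eqref{QVE} for $V_t$. The operator $\mathcal Bv=v/a^2-V_tv$ is symmetric with respect to $\langle\cdot,\cdot\rangle$. It is also injective. Indeed, if $\mathcal Bv=0$ and $\alpha=|\Im a|$, then
\[
|v|(\eta+V_t\alpha)=\frac{\alpha|v|}{|a|^2}\le\alpha V_t|v|,
\]
and integrating gives $v=0$. By the implicit function theorem and uniqueness, $a$ is smooth in $(t,z)$, with $\mathcal B\partial_za=-\one$ and $\mathcal B\partial_ta=Da$. Hence
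\[
\partial_t\langle\one,a\rangle=-\langle\mathcal B\partial_za,\partial_ta\rangle=-\langle\partial_za,Da\rangle=-\tfrac12\partial_z\langle a,Da\rangle .
\]
Let $H=F_{\mu_W}-F_{\mu_U}$, and let $\Lambda$ be as in \eqref{Lambda}. Then
\begin{equation}\label{burgers}
\Lambda(z)=-\frac12\int_0^1\langle a_t,Da_t\rangle\,dt,
\end{equation}
because the two sides have the same derivative in $z$ and vanish as $\eta\to\infty$.

Grothendieck's inequality (see \cite{AN}) states that for a real matrix $(D_{kl})$ and vectors $v_k,w_l$ in the unit ball of a real Hilbert space,
\[
\Big|\sum_{k,l}D_{kl}\,(v_k,w_l)\Big|\le K_G\max_{x,y\in\{\pm1\}^q}\sum_{k,l}D_{kl}x_ky_l,\qquad K_G<2 .
\]
For $D_{kl}=\int_{I_k\times I_l}D$, the maximum is at most $4\|D\|_\Box$.

Fix $t$ and $\eta$, and let $a_k(E)$ be the value of $a_t(E+\ii\eta,\cdot)$ on $I_k$. This is the Stieltjes transform of a probability measure, so $\int|a_k|^2dE\le\pi/\eta$ by Jensen's inequality. Choose $\chi(E)$ of modulus one with $\chi\langle a,Da\rangle=|\langle a,Da\rangle|$. Apply Grothendieck's inequality to the vectors $\chi a_k$ and $\overline{a_l}$ in $L^2(\R;\mathbb C)$, regarded as a real Hilbert space. We obtain
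\[
\int_\R|\langle a,Da\rangle|\,dE=\sum_{k,l}D_{kl}\Re\int_\R\chi a_ka_l\,dE\le\frac{8\pi}\eta\|D\|_\Box .
\]
Together with \eqref{burgers} and \eqref{Lambda}, this proves \eqref{dcut}. \qed

\subsection{Proof of Theorem \ref{main}}
We first treat bounded entries. The following fourth moment form of the Efron--Stein inequality is a variant of the moment inequalities in \cite[Chapter 15]{BLM}.

\begin{lemma}\label{four}
Let $Z\in\mathbb C$ and $\gamma_e\ge0$ be bounded functions of finitely many independent variables $(x_e)$. Suppose that $|Z-Z^{(e)}|\le\gamma_e+\gamma_e^{(e)}$ for every $e$, and put $V=\sum_e\gamma_e^2$. Then $\E|Z-\E Z|^4\le C\,\E V^2$.
\end{lemma}

\begin{proof}
Let $\xi=Z-\E Z$. The Efron--Stein inequality gives $\E|\xi|^2\le2\E V$. On the event $\gamma_e\ge\gamma_e^{(e)}$ we have $\big||\xi|^2-|\xi^{(e)}|^2\big|\le4\gamma_e(|\xi|+\gamma_e)$. By exchangeability and a second use of the Efron--Stein inequality,
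\[
\Var|\xi|^2\le16\sum_e\E\,\gamma_e^2(|\xi|+\gamma_e)^2\le32\,\E\big[V|\xi|^2+V^2\big].
\]
Thus $\E|\xi|^4\le36\,\E V^2+32(\E V^2)^{1/2}(\E|\xi|^4)^{1/2}$, which implies the claim.
\end{proof}

\begin{lemma}\label{selfcons}
There is an absolute constant $C_0$ with the following property. If $|m_{ij}|\le\eps$ for all $i,j$ and $\eta\ge C_0\eps$, then the numbers $g_i=\E G_{ii}(z)$ satisfy
\[
\frac1{g_i}=z+r_i-\sum_j\sigma_{ij}^2g_j,\qquad |r_i|\le\frac{C\eps^2}\eta\le\frac\eta2 .
\]
\end{lemma}

\begin{proof}
Assume $\eta\ge4\eps$. Fix $i$, take $R$ and $x$ as in \eqref{schur}, and let $\Sigma=\diag(\sigma_{ij}^2)_{j\ne i}$. Put
\[
\zeta=1/G_{ii},\qquad\omega=z-\tr\Sigma R,\qquad w=\E\zeta,\qquad\Gamma=\Im w,\qquad\tau=\eps^2/\eta .
\]
Then $\omega$ is the conditional expectation of $\zeta$ given the minor. Also
\[
\Im\zeta=\eta(1+\|Rx\|^2),\qquad\Im\omega=\eta(1+\tr\Sigma RR^*),\qquad\Gamma\ge\eta\ge\tau .
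\]

\emph{Step 1: fluctuations due to row $i$.} Condition on the minor. We have
\[
y^*Ry-x^*Rx=\tfrac12\big[(y-x)^*R(y+x)+(y+x)^*R(y-x)\big].
\]
So Lemma \ref{four} applies to $\zeta$, with $\gamma_j=\eps(|(Rx)_j|+|(R^*x)_j|)$ for the variable $x_j$ and $\gamma_i=\eps$ for $m_{ii}$. Since $R$ is normal, $V\le\eps^2+4\eps^2\|Rx\|^2\le4\tau\Im\zeta$. Hence
\begin{equation}\label{step1}
\E|\zeta-\omega|^4\le C\tau^2\,\E(\Im\zeta)^2 .
\end{equation}

\emph{Step 2: fluctuations due to the minor.} A Taylor expansion would bring in the degrees, so we use an exact identity. Resampling the entry $e=\{k,l\}$ of the minor $X$ adds a Hermitian matrix $\Delta$ of rank at most $2$ and norm at most $2\eps\le\eta/2$. Put
\[
f(t)=\tr\Sigma(z-X-t\Delta)^{-1},\qquad q(t)=\det(I-tR\Delta)=(1-\kappa_1t)(1-\kappa_2t),
\]
where $|\kappa_1|,|\kappa_2|\le1/2$. Every minor of $z-X-t\Delta$ has degree at most $2$ in $t$. By Cramer's rule, $p(t)=q(t)(f(t)-f(0))$ is a polynomial of degree at most $2$. It vanishes at $0$, so $2p(1)=p'(0)+p'(1)$. This reads
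\[
(2-\kappa_1-\kappa_2)\big(f(1)-f(0)\big)=f'(0)+q(1)f'(1).
\]
Therefore $|f(1)-f(0)|\le|f'(0)|+\frac94|f'(1)|$.

Let $B=R\Sigma R$. Then $f'(0)=\tr B\Delta$ and $f'(1)=\tr B^{(e)}\Delta$. So Lemma \ref{four} applies to $\omega$ with $\gamma_e=5\eps(|B_{kl}|+|B_{lk}|)$. Since $\|\Sigma\|\le\eps^2$,
\[
V\le C\eps^2\|R\Sigma R\|_{\HS}^2\le\frac{C\eps^4}{\eta^2}\tr\Sigma RR^*\le\frac{C\eps^4}{\eta^3}\Im\omega\le C\tau\Im\omega .
\]
With Jensen's inequality we get
\begin{equation}\label{step2}
\E|\omega-w|^4\le C\tau^2\,\E(\Im\omega)^2\le C\tau^2\,\E(\Im\zeta)^2 .
\end{equation}

\emph{Step 3: inversion.} Let $\xi=\zeta-w$. By \eqref{step1} and \eqref{step2}, $\|\xi\|_4^2\le C\tau(\Gamma+\|\xi\|_4)$. As $\tau\le\Gamma$, this gives $\|\xi\|_4^2\le C\tau\Gamma$.

Let $\rho=\E[\xi^2/\zeta]$. We have $|\zeta|\ge\Gamma/2$ when $|\xi|\le\Gamma/2$, and $|\zeta|\ge\eta$ always. Hence
\[
|\rho|\le\frac{2\,\E|\xi|^2}{\Gamma}+\frac{4\,\E|\xi|^4}{\Gamma^2\eta}\le C\tau .
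\]
Taking expectations in $1/\zeta=1/w-\xi/w^2+\xi^2/(w^2\zeta)$ gives $g_i=(w+\rho)/w^2$. If $C_0$ is large, then $|\rho|\le\eta/2\le|w|/2$, and so
\[
\Big|\frac1{g_i}-w\Big|=\frac{|w\rho|}{|w+\rho|}\le2|\rho|\le C\tau .
\]
Finally, $w=z-\sum_j\sigma_{ij}^2\E R_{jj}$ differs from $z-\sum_j\sigma_{ij}^2g_j$ by at most $\tau$, by \eqref{schur}. Enlarging $C_0$ makes the total error at most $\eta/2$.
\end{proof}

\begin{lemma}\label{mean}
If $|m_{ij}|\le\eps$ for all $i,j$, then $\sd(\E\mu_{M_n},\mu_{W_n})\le C\eps^2$.
\end{lemma}

\begin{proof}
Let $\bar s$ and $s$ be the Stieltjes transforms of the two measures, and let $H$ be the difference of their distribution functions. Regard $(g_i)$ as a step function. For $\eta\ge C_0\eps$, Lemmas \ref{selfcons} and \ref{stab} give
\[
|\bar s(z)-s(z)|\le\frac{C\eps^2}{\eta^2}\big(|\Im\bar s(z)|+|\Im s(z)|\big).
\]
The bracket has integral $2\pi$ in $E$. By \eqref{Lambda},
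\[
\|P_\eta*H\|_1\le\frac1\pi\int_\eta^\infty\!\!\int_\R|\bar s-s|(E+\ii t)\,dE\,dt\le\frac{C\eps^2}\eta,\qquad\eta\ge C_0\eps .
\]
Lemma \ref{smooth}(1) with $\eta=C_0\eps$ now yields $\|H\|_1\le C\eps$. So for $\eta<C_0\eps$ we also have $\eta\|P_\eta*H\|_1\le\eta\|H\|_1\le C\eps^2$.
\end{proof}

\begin{lemma}\label{bounded}
If $|m_{ij}|\le\eps$ for all $i,j$, then $\E\,\cN_\lambda(\mu_{M_n},\mu_{W_n})\le C\eps^2/\lambda^2$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
Write $M=M_n$ and $\bar\mu=\E\mu_M$. The measure $\mu_{W_n}$ is supported in $[-2\eps\sqrt n,2\eps\sqrt n]$. If $\lambda\ge2C_1\eps\sqrt n$, then $\cN_\lambda=0$ unless $\|M\|\ge\lambda/2$, and \eqref{norm} gives the claim.

Otherwise let $\eta=\lambda/4$. By Lemmas \ref{smooth} and \ref{mean}, it is enough to prove
\begin{equation}\label{fluct}
\E\|\phi_\eta*(F_{\mu_M}-F_{\bar\mu})\|_1\le C\eps^2/\eta .
\end{equation}
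We use convexity, as in \cite{GZ}. If $f$ is convex and $C^1$, then $Z=\tr f(M)$ is convex in $M$ with gradient $f'(M)$. So $(Z-Z^{(e)})_+\le4\eps|f'(M)_{kl}|$ for $e=\{k,l\}$, and
\[
\Var Z\le16\eps^2\,\E\tr f'(M)^2 .
\]
The distribution function $\Phi$ of $\phi_\eta$ is a difference of two convex $C^1$ functions whose derivatives lie between $0$ and $\eta^{-1}\one_{[-\eta,\infty)}$. Since $(\phi_\eta*F_{\mu_M})(E)=1-\frac1n\tr\Phi(M-E)$, we obtain
\[
\E\big|\phi_\eta*(F_{\mu_M}-F_{\bar\mu})(E)\big|\le\frac{8\eps}{\eta\sqrt n}\,\bar\mu\big([E-\eta,\infty)\big)^{1/2}.
\]
By \eqref{norm}, the last factor has integral at most $\eta+C\eps\sqrt n\le C\eps\sqrt n$ over $E>0$. The same argument for $-M$ covers $E<0$. This proves \eqref{fluct}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\widehat M$ have entries $m_{ij}\one(|m_{ij}|\le\eps)-\E[m_{ij}\one(|m_{ij}|\le\eps)]$, which are bounded by $2\eps$. Let $\widehat W$ be the corresponding graphon, and put $l_{ij}=\E[|m_{ij}|^2\one(|m_{ij}|>\eps)]$. Because $m_{ij}$ is centered,
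\[
\E|m_{ij}-\widehat m_{ij}|^2\le l_{ij},\qquad0\le\sigma_{ij}^2-\E|\widehat m_{ij}|^2\le2l_{ij}.
\]
Hence $\E\,\cW_2(\mu_{M_n},\mu_{\widehat M})^2\le\cL_n(\eps)$ by \eqref{HW}, and $\delta_\Box(\widehat W,W)\le\delta_\Box(W_n,W)+2\cL_n(\eps)$. Now
\[
\cN_{3\lambda}(\mu_{M_n},\mu_W)\le\cN_\lambda(\mu_{M_n},\mu_{\widehat M})+\cN_\lambda(\mu_{\widehat M},\mu_{\widehat W})+\cN_\lambda(\mu_{\widehat W},\mu_W).
\]
The three terms have expectation at most $C\Theta/\lambda^2$, by Markov's inequality, Lemma \ref{bounded} and Theorem \ref{cut}(1) respectively. The bound on $\cW_p$ follows from \eqref{layer}.
\end{proof}

\subsection{Proof of Theorem \ref{limit}}
(1) Take $W=W_n$ and $p=1$ in Theorem \ref{main}. Let $n\to\infty$ and then $\eps\to0$. This gives the first claim, and hence $\cW_1(\E\mu_{M_n},\mu_{W_n})\to0$. The second claim follows from \eqref{conc}.

(2) By \eqref{moments} and the method of moments, $\mu_{W_n}\to\mu$. Apply (1).

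(3) The matrices $M_n^K$ satisfy Lindeberg's condition, and the measures $\mu_{W_n^K}$ are supported in $[-2\sqrt K,2\sqrt K]$. So $\mu^K$ exists and has compact support, and $\mu_{M_n^K}\to\mu^K$ almost surely by (2). By \eqref{HW}, $L(\mu_{M_n},\mu_{M_n^K})\le\frac2n\#\{i:d_i>K\}$. Therefore $(\mu^K)$ is Cauchy in the complete metric $L$, and $\mu_{M_n}$ converges almost surely to its limit. \qed

\subsection{Proof of Theorem \ref{converse}}
By Theorem \ref{cut}(1), the next lemma reduces part (1) to part (2).

\begin{lemma}
If $\delta_\Box(W_n,W)\to0$, then \eqref{feller} holds.
\end{lemma}

\begin{proof}
For each $n$, some relabeling of $W$ is within $\delta_n$ of $W_n$ in cut norm, where $\delta_n\to0$. Let $\varpi(t)$ be the supremum of $\int_BW$ over sets $B\subset[0,1]^2$ of measure at most $t$. It is invariant under relabeling and tends to $0$ with $t$. By Markov's inequality,
\[
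\frac1n\sum_id_i\one(d_i>K)\le\delta_n+\varpi(\|W_n\|_1/K).
\]
Since $\|W_n\|_1\to\|W\|_1$, the first condition follows.

Let $\pi$ be a permutation of $[n]$, and let $q\le n$. Split $[n]$ into sets $B_1,\dots,B_q$ of size at most $2n/q$. The rectangles corresponding to $B_k\times\pi(B_k)$ are disjoint and have total measure at most $2/q$. Hence
\[
\frac1n\sum_i\sigma_{i\pi(i)}^2\le q\delta_n+\varpi(2/q),
\]
so the left side tends to $0$ uniformly in $\pi$. The set of pairs with $\sigma_{ij}>\eps$ and $d_i,d_j\le K$ has at most $K/\eps^2$ elements in each row and column. By K\"onig's edge coloring theorem it is covered by at most $K/\eps^2$ permutations, so its contribution tends to $0$. Pairs with $d_i>K$ or $d_j>K$ are controlled by the first condition.
\end{proof}

\begin{lemma}\label{realpart}
Suppose that $M_n$ has zero diagonal, that $\max_{i,j}\sigma_{ij}\le\eps_n\to0$, and that $\sup_n\|W_n\|_1<\infty$. Then $\frac1n\sum_i\E|\Re G_{ii}(\ii)|\to0$.
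\end{lemma}

\begin{proof}
Replacing $M_n$ by $M_n^K$ changes $G(\ii)$ by a matrix of norm at most $2$ and rank at most $2n\|W_n\|_1/K$. The average in question then changes by at most $4\|W_n\|_1/K$. So we may assume that $d_i\le K$ for all $i$.

Take $z=\ii\eta$ with $\eta^2>K$, and let $\kappa=\max_i\E|\Re G_{ii}|$. By \eqref{schur}, $|\Re G_{ii}|\le\eta^{-2}|\Re x^*Rx|$. The off-diagonal part of $x^*Rx$ has second moment at most
\[
2\,\E\sum_{j,k}\sigma_{ij}^2\sigma_{ik}^2|R_{jk}|^2\le2K\eps_n^2/\eta^2 .
\]
For the diagonal part, \eqref{schur} gives $\sum_j\sigma_{ij}^2\E|\Re R_{jj}|\le K\kappa+\eps_n^2/\eta$. Thus $\kappa\le K\eta^{-2}\kappa+o(1)$, and $\kappa\to0$.

Let $\chi_i$ be the sign of $\Re G_{ii}(\ii)$. The functions
\[
h_n(z)=\frac1{2n}\sum_i\E\big[\chi_i\big(G_{ii}(z)+G_{ii}(-z)\big)\big]
\]
are analytic in the upper half-plane and bounded by $1/\Im z$. They tend to $0$ at $\ii\eta$ whenever $\eta^2>K$. By Vitali's theorem $h_n(\ii)\to0$, which is the claim.
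\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}(2)]
Sufficiency is Theorem \ref{limit}(1). For the converse, write $M=M_n$, and let $Y$ be a symmetric matrix with entries $\pm\sigma_{ij}$ and independent uniform signs. By \eqref{feller}, $Y$ satisfies Lindeberg's condition. So the hypothesis, Theorem \ref{limit}(1) and \eqref{conc} give $L(\E\mu_M,\E\mu_Y)\to0$.

Choose $\eps_n\to0$ with $\frac1n\sum\sigma_{ij}^2\one(\sigma_{ij}>\eps_n)\to0$. In both matrices, set to zero the diagonal and all entries with $\sigma_{ij}>\eps_n$. This changes $\cL_n(\eps)$ by $o(1)$. It preserves \eqref{feller} and, by \eqref{HW}, the relation $L(\E\mu_M,\E\mu_Y)\to0$. Put
\[
\Psi(X)=\frac1n\log|\det(\ii-X)|=\frac12\int\log(1+x^2)\,d\mu_X(x).
\]
The second moments $\|W_n\|_1$ of the two mean measures are bounded, so $\E\Psi(Y)-\E\Psi(M)\to0$.

\emph{Step 1: interpolation.} For $t\in[0,1]$, let $X=X^t$ be a Hermitian matrix independent of $M$ and $Y$, with zero diagonal and independent entries. Its entry at $e=(i,j)$, $i<j$, is a copy of $Y_e$ with probability $t$ and a copy of $m_e$ otherwise. The variances of $X$ are again $\sigma_e^2$. Let $\varphi_e(x)$ be the value of $n\Psi(X)$ when the entry $e$ is set to $x$. Then
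\begin{equation}\label{interp}
\E\Psi(Y)-\E\Psi(M)=\int_0^1\frac1n\sum_e\E\big[\varphi_e(Y_e)-\varphi_e(m_e)\big]dt .
\end{equation}

\emph{Step 2: one entry.} Let $G=(\ii-X)^{-1}$, $v_i=|\Im G_{ii}|$, $v_e=v_iv_j$ and
\[
\theta_e=|\Re G_{ii}|+|\Re G_{jj}|+|G_{ij}|+|G_{ji}|+\min(|X_e|,2)\le6 .
\]
Setting $X_e$ to zero changes $G$ by at most $\min(|X_e|,2)$ in norm. So the $\{i,j\}$ block of the resulting resolvent is entrywise within $\theta_e$ of $-\ii\diag(v_i,v_j)$. Expanding a $2\times2$ determinant gives
\[
\varphi_e(x)-\varphi_e(0)=\log\big|1+\ell(x)+(v_e+b)|x|^2\big|,
\]
where $\ell$ and $b$ depend only on $X$, the function $\ell$ is real-linear, $|\ell(x)|\le C\theta_e|x|$, and $|b|\le C\theta_e$. We claim that for large $n$,
\begin{align}
\varphi_e(x)-\varphi_e(0)&\le\Re\ell(x)+\log(1+v_e|x|^2)+C\theta_e|x|^2&&\text{for all }x,\label{up}\\
\varphi_e(x)-\varphi_e(0)&\ge\Re\ell(x)+v_e|x|^2-C(\theta_e+\eps_n^2)|x|^2&&\text{for }|x|\le\eps_n.\label{low}
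\end{align}
For \eqref{up}, write the left side as $\log(1+v_e|x|^2)+\log|1+y|$, with $y=(\ell(x)+b|x|^2)/(1+v_e|x|^2)$. If $|x|\le1$, use $\log|1+y|\le\Re y+|y|^2/2$ and $|y-\ell(x)|+|y|^2\le C\theta_e|x|^2$. If $|x|>1$, use $\log|1+y|\le|y|$ and $|y|+|\ell(x)|\le C\theta_e|x|^2$. Inequality \eqref{low} follows from $|\log(1+u)-u|\le|u|^2$ for $|u|\le1/2$, applied to $u=\ell(x)+(v_e+b)|x|^2$.

The linear terms have mean zero. With $\psi(u)=u-\log(1+u)\ge0$, we obtain
\begin{equation}\label{gain}
\E\big[\varphi_e(Y_e)-\varphi_e(m_e)\big]\ge\E\psi(v_e|m_e|^2)-C\sigma_e^2(\E\theta_e+\eps_n^2).
\end{equation}

\emph{Step 3: summation.} For each $t$ we have $\frac1n\sum_e\sigma_e^2\E\theta_e\to0$. Indeed, $\frac1n\sum_id_i\E|\Re G_{ii}|\to0$ by Lemma \ref{realpart} and \eqref{feller}. Also $\frac1n\sum_{i,j}\sigma_{ij}^2|G_{ij}|\le\eps_n\|W_n\|_1^{1/2}$ by the Cauchy--Schwarz inequality, and $\E|X_e|\le\eps_n$. By \eqref{interp}, \eqref{gain} and bounded convergence in $t$,
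\begin{equation}\label{psi}
\int_0^1\frac1n\sum_e\E\psi(v_e|m_e|^2)\,dt\to0 .
\end{equation}

Jensen's inequality gives $v_i=((1+X^2)^{-1})_{ii}\ge(1+(X^2)_{ii})^{-1}$, and $\E(X^2)_{ii}=d_i$. So if $d_i,d_j\le K$, then $v_e\ge(1+4K)^{-2}$ with probability at least $1/2$, independently of $m_e$. Since $\psi(u)/u$ is positive and increasing, for such $e$ we have
\[
\E\psi(v_e|m_e|^2)\ge c_{K,\eps}\,\E\big[|m_e|^2\one(|m_e|>\eps)\big]
\]
with $c_{K,\eps}>0$. Now \eqref{psi} implies $\limsup_n\cL_n(\eps)\le\limsup_n\frac2n\sum_id_i\one(d_i>K)$. Let $K\to\infty$.
\end{proof}

\section{Sharpness}\label{sharp}

We first prove that the endpoint $p=2$ fails. When the cells of a step graphon have very different sizes, the spectrum records which end of each edge lies in the smaller cell. This is a triangular truncation. It is classical that such truncations are unbounded on the Hilbert matrix; see \cite{KP}.

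\begin{proof}[Proof of Theorem \ref{cut}(2)]
Fix $N\ge2$, let $0<\theta<1/2$, and take disjoint intervals $I_1,\dots,I_{2N}$ with $|I_k|=\theta^k$. For $l<k$ of opposite parity, place the value $\theta^{-k-l}/(k-l)$ on $I_k\times I_l$ and on $I_l\times I_k$. Place it in $W$ if $k$ is even and in $U$ if $k$ is odd. Both graphons vanish elsewhere.

For every even $k$ and odd $l$ we have $\int_{I_k\times I_l}(W-U)=1/(k-l)$. Hilbert's inequality $|\sum_{k\ne l}x_ky_l/(k-l)|\le\pi\|x\|_2\|y\|_2$, applied to the even--odd and odd--even blocks, bounds the cut norm. Thus
\begin{equation}\label{hilbert}
\|W-U\|_\Box\le2\pi N,\qquad\|U\|_1+\|W\|_1=2\sum_{j<2N,\ j\text{ odd}}\frac{2N-j}{j}\ge N\log N .
\end{equation}
We show that $\cW_2(\mu_U,\mu_W)^2\to\|U\|_1+\|W\|_1$ as $\theta\to0$.

Let $a_l=s_{\mu_l}$ be the solution of \eqref{QVE} for $W$ on $I_l$. Put $e_{lj}=\int_{I_l\times I_j}W$ and $h_l=\sum_je_{lj}$; these do not depend on $\theta$. The equation reads $\theta^l(za_l-1)=\sum_je_{lj}a_la_j$. Its right side has the same sum over even $l$ as over odd $l$. So $\sum\theta^l(\mu_l-\delta_0)$ is the same for both parities, and
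\begin{equation}\label{bip}
\mu_W=2\sum_{k\text{ even}}\theta^k\mu_k\ \text{ on }\R\setminus\{0\},\qquad\int x^2d\mu_W=\|W\|_1=2\sum_{k\text{ even}}h_k .
\end{equation}

Fix an even $k$ and a point $w$ with $\Im w>0$. Put $b_l=\theta^{-k/2}a_l(\theta^{-k/2}w)$. Then $|b_l|\le1/\Im w$ and
\[
\frac1{b_l}=w-\theta^{k-l}\sum_je_{lj}b_j .
\]
As $\theta\to0$, we get $b_l\to1/w$ for $l<k$. Since $e_{kl}=0$ for $l\ge k$, it follows that $b_k\to(w-h_k/w)^{-1}$. Thus the dilation of $\mu_k$ by $\theta^{k/2}$ tends to $\frac12(\delta_{\sqrt{h_k}}+\delta_{-\sqrt{h_k}})$. In particular,
\[
\liminf_{\theta\to0}\ \theta^k\int_{J_k}x^2d\mu_k\ge h_k,\qquad J_k:=\{x:\theta^{1/8}\le\theta^{k/2}|x|\le\theta^{-1/8}\}.
\]
By \eqref{bip}, the integral of $x^2d\mu_W$ outside $\bigcup_{k\text{ even}}J_k$ tends to $0$. In the same way, the integral of $x^2d\mu_U$ outside $\bigcup_{k\text{ odd}}J_k$ tends to $0$.

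If $x\in J_k$ and $y\in J_l$ with $k\ne l$, then $|xy|\le\theta^{1/4}(x^2+y^2)$. Using the Cauchy--Schwarz inequality on the remaining part, we conclude that $\int_0^1Q_{\mu_U}Q_{\mu_W}\to0$. This proves the claimed limit.

By \eqref{hilbert}, the ratio in Theorem \ref{cut}(2) exceeds $(\log N)/7$ for small $\theta$. Multiplying $U$ and $W$ by a common small constant leaves the ratio unchanged and puts their values in $[0,1]$.
\end{proof}

\begin{rmk}
It follows that the bound $\E\,\cW_2^2\le C\Theta$ is false in Theorem \ref{main}. Indeed, take entries $a_{ij}=\pm\sqrt{s_{ij}}$ with bounded $W_n\to U$ in $L^1$, and use the lower semicontinuity of $\cW_2$. We do not know whether this bound holds in the special case $W=W_n$.

The power of $\Theta$ is optimal for each of its three terms. If $M_n=0$ and $W\equiv\delta$, then $\cW_1(\mu_{M_n},\mu_W)=\frac8{3\pi}\sqrt\delta$. If $M_n$ is diagonal with entries $\pm t$ and $W=W_n$, then $\mu_W$ is the semicircle law of variance $t^2$, so $\cW_1(\mu_{M_n},\mu_W)\ge ct$. Here $\Theta=t^2$ for $\eps=t$, and $\Theta\to t^2$ as $\eps\to0$.
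\end{rmk}

The next example shows that boundedness cannot simply be deleted from \cite[Theorem 3.2(1)]{Zhu}. It uses the classical discrete laws with lognormal moments.

\begin{example}\label{indet}
For $\theta\in\{0,\frac12\}$ and $k\in\mathbb Z$, put $c_k=e^{k+\theta}$ and $p_k=e^{-(k+\theta)^2/2}/Z_\theta$, where $Z_\theta=\sum_ke^{-(k+\theta)^2/2}$. Let $M_n$ be block diagonal. For each $k$ with $n_k=\lfloor np_k\rfloor\ge1$ it has a block of size $n_k$ with entries $\pm\sqrt{c_k/n_k}$, and the remaining rows are zero.

By dominated convergence, Lindeberg's condition holds, and for a tree $T$ with $r$ edges,
\[
t(T,W_n)=\sum_k\frac{n_k}nc_k^r\to\sum_kp_kc_k^r=e^{r^2/2}.
\]
This limit does not depend on $\theta$. The ESD converges to the mixture, with weights $p_k$, of semicircle laws of variance $c_k$. The first absolute moment of this mixture is $\frac8{3\pi}e^{1/8}Z_{\theta-1/2}/Z_\theta$. Poisson summation gives $Z_0>Z_{1/2}=Z_{-1/2}$, so the two mixtures differ. If $\theta$ alternates with the parity of $n$, all tree densities converge and the ESD does not.
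\end{example}

\section{Generalized Wigner Matrices}\label{gen}

Let $\mu_{\rm sc}$ be the standard semicircle law and $\Delta_n=\frac1n\sum_i|d_i-1|$. Lindeberg's condition and $\Delta_n\to0$ are known to imply $\mu_{M_n}\to\mu_{\rm sc}$; this is due to Chin \cite{Chin}, and it extends \cite{GNT} and \cite[Theorem 4.2]{Zhu}. Theorem \ref{main} adds a rate without any further hypothesis.

\begin{cor}
For all $n$ and $\eps>0$, we have $\E\,\cW_1(\mu_{M_n},\mu_{\rm sc})\le C\big(\Delta_n+\eps^2+\cL_n(\eps)\big)^{1/2}$.
\end{cor}

\begin{proof}
Write $d=d_{W_n}$ and let $V(x,y)=W_n(x,y)/\max(1,d(x),d(y))$. Then $f=1-d_V\ge0$ and $\|W_n-V\|_1\le2\int(d-1)_+\le2\Delta_n$. Hence $\int f\le3\Delta_n$. Put $W(x,y)=V(x,y)+f(x)f(y)/\int f$, or $W=V$ if $\int f=0$. Then $d_W\equiv1$, so the constant function $s_{\mu_{\rm sc}}(z)$ solves \eqref{QVE} and $\mu_W=\mu_{\rm sc}$. Since $\|W_n-W\|_1\le5\Delta_n$, Theorem \ref{main} gives the result.
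\end{proof}

\section{Sparse $W$-random Graphs}

Let $B_n$ be the adjacency matrix of a random graph on $[n]$ with independent edges of probabilities $p_{ij}$, where $p_{ii}=0$. For $\rho>0$, let $U_n$ be the graphon of the matrix $(p_{ij}/\rho)$. Part (2) below was proved for bounded $W$ in \cite[Theorem 5.1]{Zhu}.

\begin{cor}
The following hold.
\begin{enumerate}
\item For every graphon $W$,
\[
\E\,\cW_1\big(\mu_{B_n/\sqrt{n\rho}},\mu_W\big)\le C\Big(\delta_\Box(U_n,W)+\frac1{n\rho}+\rho\|U_n\|_2^2\Big)^{1/2}.
\]
\item Let $W$ be any graphon, let $x_1,x_2,\dots$ be independent and uniform on $[0,1]$, and let $p_{ij}=\min(1,\rho_nW(x_i,x_j))$ for $i\ne j$. If $\rho_n\to0$ and $n\rho_n\to\infty$, then the ESD of $B_n/\sqrt{n\rho_n}$ converges almost surely to $\mu_W$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The entries of $M_n=(B_n-\E B_n)/\sqrt{n\rho}$ are bounded by $\eps=(n\rho)^{-1/2}$, and its graphon is $U_n-\rho U_n^2$. By \eqref{HW}, restoring the mean moves the ESD by at most $\sqrt\rho\,\|U_n\|_2$ in $\cW_2$. Apply Theorem \ref{main}.

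(2) Order the vertices by $x_i$. By \cite[Theorem 2.14(a)]{BCCZ}, the graphon $V_n$ of the matrix $(W(x_i,x_j)\one(i\ne j))$ converges to $W$ in $L^1$ almost surely. Then $U_n=\min(V_n,1/\rho_n)\to W$ in $L^1$. Also $\rho_n\|U_n\|_2^2\le\int V_n\min(1,\rho_nV_n)\to0$ by uniform integrability. Apply (1) and \eqref{conc} conditionally on $(x_i)$.
\end{proof}

\section{Random Gram Matrices}\label{gram}

Let $X_n$ be an $m\times n$ matrix with independent centered entries of finite variance, where $m/n\to y\in(0,\infty)$. Let
\[
H_n=\frac1{\sqrt{m+n}}\begin{bmatrix}0&X_n\\X_n^*&0\end{bmatrix}.
\]
The symmetrization used in \cite[Section 8]{Zhu} now gives a necessary and sufficient condition, with no bound on the variances.

\begin{cor}
Suppose that the graphons associated with $H_n$ converge to a graphon $W$ in the cut metric. Define $\nu$ by requiring that, for all bounded continuous $f$,
\[
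\int f\big((1+y)x^2\big)\,d\mu_W(x)=\frac{2y}{1+y}\int f\,d\nu+\frac{1-y}{1+y}f(0).
\]
Then the ESD of $\frac1nX_nX_n^*$ converges almost surely to $\nu$ if and only if $H_n$ satisfies Lindeberg's condition.
\end{cor}

\begin{proof}
The displayed identity holds exactly when $\mu_W$, $\nu$ and $y$ are replaced by $\mu_{H_n}$, the ESD of $\frac1nX_nX_n^*$ and $m/n$. Both $\mu_{H_n}$ and $\mu_W$ are symmetric. So the stated convergence is equivalent to $\mu_{H_n}\to\mu_W$. Apply Theorem \ref{converse}(1), whose proof is unchanged along the sequence of dimensions $m+n$.
\end{proof}

\end{document}
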